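\documentclass{amsart}
\usepackage{amssymb, hyperref, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\uhp}{\mathfrak h}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A classical proof of the product formula for $GL(2)$ newforms at the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld, Hundley and Lee expressed each Fourier coefficient of a Maass-Hecke
newform, at any cusp, as a product over primes of coefficients at other cusps.
They used the theory of adelic automorphic representations and asked for a
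classical proof. This paper gives a short one, valid for every integer weight,
level and character. The formula is deduced from multiplicativity at $\infty$
alone, by averaging over finitely many translations. A maximum principle takes
care of the coefficients of negative index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The subject of this paper is a question left open by Goldfeld, Hundley and Lee
\cite{GHL}.
\vskip 10pt
\centerline{\it Can the product formula for the coefficients of a newform at a
cusp be proved classically?}
\vskip 10pt

The formula grew out of Stark's problem of extending Hecke's multiplicative
relations from $\infty$ to the other cusps. Asai \cite{Asai} had treated
squarefree level, and Kojima had treated four times a prime (see
\cite[\S1]{GHL}). For general level, Theorem 15 of \cite{GHL} writes any
coefficient at any cusp as a product with one factor for each prime, and
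Theorem 19 makes this explicit when the level is a prime power. (We use the
numbering of the arXiv version.) The classical approach tried in
\cite[\S8]{GHL} leads to a three term relation at the primes not dividing the
level, but stops short of the product formula.

Hundley \cite{Hundley} went on to study when the coefficients at a single cusp
are multiplicative. Product formulas in terms of local Whittaker newforms were
given by Corbett and Saha \cite[Proposition 3.3]{CS} and by Assing and Corbett
\cite[Proposition 4.1]{AC}. These works, and all the proofs known to us, rest on
the factorization of the adelic Whittaker function. In \cite{GHL} this is
obtained from the irreducibility of the representation generated by a newform,
the tensor product theorem \cite{Flath}, the existence and uniqueness of
Whittaker models \cite{JL}, and the uniqueness of local new vectors
\cite{Casselman}. The outcome must then be translated back to the upper half
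plane.

We use none of these results, nor any Atkin-Lehner theory or multiplicity one
theorem. Our inputs are the Fourier expansion and decay of cusp forms, the Hecke
recursion at $\infty$, and the surjectivity of $SL(2,\Z)\to SL(2,\Z/M\Z)$. The
idea is as follows. If the coefficients of a cusp form vanish on a residue class
modulo a power of $p$, they still do so after we apply a matrix which is
$p$-adically close to the identity (Lemma~\ref{l:sieve}). Such a matrix may be
arbitrary at the other primes, so a relation known at one cusp can be carried to
others. Doing this twice gives the product formula, Theorem~\ref{t:product}. In
section~\ref{s:explicit} we rewrite it in terms of cusp representatives:
Theorems~\ref{t:cusps} and~\ref{t:primepower} contain Theorems 15 and 19 of
\cite{GHL}.

Several ingredients have precedents. Sieving Fourier coefficients by
translations is standard, and sieved forms are examined at other cusps in work
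on partition congruences such as \cite{Radu}. Our use of the sieve imitates the
averaging over unipotent matrices in the theory of the Kirillov model
\cite[\S2]{JL}, whose relation to Fourier expansions is explained in
\cite{Deligne}. Carlton \cite{Carlton} used the splitting of $SL(2,\Z/N\Z)$ into
its local factors to simplify the main lemma of Atkin-Lehner theory. The
twisting action in section~\ref{s:proof} extends one found in \cite[\S5]{GHL}
and \cite[\S3]{Hundley}.

\section{Maass forms and their coefficients at the cusps}\label{s:forms}

This section collects notation and standard facts; see \cite[Chapter 3]{GH}.
Fix $k\in\Z$ and $\nu\in\C$. Put $\e(x)=e^{2\pi ix}$ and
$$U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
D(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
A {\it $p$-unit} is a rational number whose numerator and denominator are prime
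to $p$. For rational numbers, $x\equiv y\pmod M$ means that the denominator of
$(x-y)/M$ is prime to $M$.

The group $GL(2,\R)^+$ acts on functions on the upper half plane $\uhp$ by
$$(F|g)(z)=\left(\frac{cz+d}{|cz+d|}\right)^{-k}F\left(\frac{az+b}{cz+d}\right),
\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
Let $\M(L)$ be the space of Maass cusp forms of weight $k$ and type $\nu$ for
the principal congruence subgroup $\Gamma(L)$. These are the smooth
$\Gamma(L)$-invariant functions of moderate growth, with zero constant term at
every cusp, on which $-y^2(\partial_x^2+\partial_y^2)+iky\partial_x$ acts by
$\nu(1-\nu)$. The space $\M=\bigcup_L\M(L)$ is stable under $GL(2,\Q)^+$, and
each $\M(L)$ is stable under $SL(2,\Z)$. A form $F\in\M(L)$ tends to zero at the
cusps, so $|F|$ attains a maximum on $\uhp$. It has an expansion in Whittaker
functions
$$F(x+iy)=\sum_{\alpha\in\Q^\times}c(F,\alpha)\,
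W_{\frac{\sgn(\alpha)k}2,\,\nu-\frac12}\big(4\pi|\alpha|y\big)\,\e(\alpha x),$$
where $c(F,\alpha)=0$ unless $L\alpha\in\Z$. For rational $t$, positive in the
second formula, we have
\begin{equation}\label{e:UD}
c\big(F|U(t),\alpha\big)=\e(\alpha t)\,c(F,\alpha),\qquad
c\big(F|D(t),\alpha\big)=c(F,\alpha/t).
\end{equation}

Now fix a level $N$, a Dirichlet character $\chi$ modulo $N$, and a form
$f\in\M(N)$ such that $f|\gamma=\chi(d)f$ for all
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$.
Let $N_p$ be the largest power of the prime $p$ dividing $N$, and write
$\chi=\prod_{p\mid N}\chi_p$ with $\chi_p$ a character modulo $N_p$. Set
$$B(\gamma,\alpha)=c(f|\gamma,\alpha),\qquad A(\alpha)=c(f,\alpha),
\qquad\big(\gamma\in SL(2,\Z),\ \alpha\in\Q^\times\big).$$
Then $B(\gamma,\alpha)$ depends on $\gamma$ only modulo $N$, and $A(\alpha)=0$
unless $\alpha\in\Z$.

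For each cusp $\fa$ choose $\gamma_\fa\in SL(2,\Z)$ with
$\gamma_\fa\infty=\fa$, taking $\gamma_\infty=I$. The width $m_\fa$ is the least
positive integer with $\gamma_\fa U(m_\fa)\gamma_\fa^{-1}\in\Gamma_0(N)$. If $d$
is the lower right entry of this matrix, the cusp parameter $\mu_\fa\in[0,1)$ is
given by $\e(\mu_\fa)=\chi(d)$. The $n^{th}$ Fourier coefficient at $\fa$, as
normalized in \cite{GHL}, is
\begin{equation}\label{e:AB}
A(\fa,n)=B\left(\gamma_\fa,\frac{n+\mu_\fa}{m_\fa}\right).
\end{equation}
We use this definition for all rational $n\ne-\mu_\fa$. Since
$f|\gamma_\fa U(m_\fa)=\e(\mu_\fa)f|\gamma_\fa$, it follows from \eqref{e:UD}
that $A(\fa,n)=0$ unless $n\in\Z$. Note that $A(\infty,n)=A(n)$.

We say that $f$ is {\it multiplicative at $\infty$} if $A(1)=1$ and
\begin{equation}\label{e:Hecke}
A(p^mu)=A(p^m)A(u)\qquad
\text{for all primes $p$, all $m\in\Z$ and all $p$-units $u$.}
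\end{equation}
Every normalized Maass-Hecke newform has this property. Indeed, being an
eigenfunction of the $p^{th}$ Hecke operator, with eigenvalue $\lambda_p$, means
that
$$\sqrt p\,A(pn)-\lambda_pA(n)+\frac{\chi(p)}{\sqrt p}A(n/p)=0,
\qquad(0\ne n\in\Z).$$
If $u\in\Z$, the two sides of \eqref{e:Hecke} therefore obey the same recursion
in $m$, and they agree for $m\le0$. If $u\notin\Z$, both sides vanish.

\section{Two vanishing lemmas}\label{s:lemmas}

Put $s=1$ if $k\ge0$ and $s=-1$ if $k<0$. The first lemma says that a cusp form
is determined by its coefficients of sign $s$. It reflects a familiar property
of the representations of $SL(2,\R)$. We prove it directly, by evaluating the
usual integral formula for $\sqrt{-d^2/dt^2}$ at a maximum. A reader interested
only in holomorphic forms can skip it, since they have no coefficients of
negative index.

\begin{lemma}\label{l:sign}
If $F\in\M$ and $c(F,\alpha)=0$ whenever $s\alpha>0$, then $F=0$.
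\end{lemma}

\begin{proof}
Complex conjugation changes the signs of the weight and of the frequencies
$\alpha$, so we may assume that $k\ge0$ and that only negative frequencies
occur. Let $F\in\M(L)$ with $L\ge2$. For $g\in SL(2,\R)$ and $t\in\R$ put
$\varphi_g(t)=(F|g)(i+t)$. We claim that
\begin{equation}\label{e:integral}
\pi i\,\varphi_g'(0)=\int_0^\infty
\frac{2\varphi_g(0)-\varphi_g(t)-\varphi_g(-t)}{t^2}\,dt.
\end{equation}
For the function $e^{i\xi t}$ with $\xi<0$, both sides equal $\pi|\xi|$. If $g$
is upper triangular, then $\varphi_g$ is smooth and periodic with only negative
frequencies, and \eqref{e:integral} follows term by term. Since
$\varphi_{\gamma g}=\varphi_g$ for $\gamma\in\Gamma(L)$, the claim holds
whenever $g\infty\in\Gamma(L)\infty$. Such $g$ are dense, because this orbit
contains all the fractions $(1+jL)/L^r$ with $j\in\Z$ and $r\ge1$. Finally,
$\varphi_g(t)$ is bounded and smooth in $(g,t)$, so the integrand is
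$O(\min(1,t^{-2}))$ locally uniformly in $g$. Both sides are thus continuous in
$g$, and the claim follows.

Suppose that $F\ne0$. Let $|F|$ be maximal at $z_0$, and take any $g$ with
$gi=z_0$. Then $|\varphi_g(t)|\le|\varphi_g(0)|$ for all $t$. Dividing
\eqref{e:integral} by $\varphi_g(0)$ and taking real parts gives
$$\ell(g):=\operatorname{Im}\frac{\varphi_g'(0)}{\varphi_g(0)}\le0,$$
with equality only if $\varphi_g$ is constant. The same applies to $gw$, since
$wi=i$. Now
$$\varphi_{gw}(t)=e^{-ik\arg(i+t)}\,(F|g)\left(\frac{-1}{i+t}\right),$$
where $\arg(i+t)=\frac\pi2-t+O(t^2)$ and $\frac{-1}{i+t}=i-t+O(t^2)$. Hence
$\ell(g)+\ell(gw)=k\ge0$, which forces $k=0$ and $\ell(g)=0$. So $F$ is constant
on every horocycle $g(i+\R)$ through $z_0$. These horocycles cover $\uhp$, and a
nonzero constant is not a cusp form. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:sieve}
Let $F\in\M$, let $Q>1$ be a power of a prime $p$, and let $u$ be a $p$-unit.
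Suppose that $c(F,\beta)=0$ for all $\beta\equiv u\pmod Q$ with $s\beta>0$. Then
there is a power $Q'$ of $p$ such that
$$c(F|\gamma,u)=0\qquad\text{for all }\gamma\in\Gamma(Q').$$
\end{lemma}

\begin{proof}
Choose $L$ with $F\in\M(L)$ and $Lu\in\Z$. Write $L=RL'$, where $R$ is a power
of $p$ and $p\nmid L'$. Define $P:\M(L)\to\M$ by
$$PH=\frac1{QR}\sum_{j=0}^{QR-1}\e(-ut_j)\,H|U(t_j),\qquad t_j=\frac{jL'}Q.$$
For $\beta\in L^{-1}\Z$ we have $(\beta-u)t_j=jL(\beta-u)/(QR)$. So by
\eqref{e:UD}, the operator $P$ keeps the terms of the expansion with
$\beta\equiv u\pmod Q$ and deletes the others. By Lemma~\ref{l:sign}, $PF=0$.

Let $Q'=Q^2R$ and $\gamma\in\Gamma(Q')$. The commutator
$\gamma\,U(t_j)\gamma^{-1}U(-t_j)$ lies in $\Gamma(R)$, because
$\gamma\equiv I\pmod{Q^2R}$ and the matrices $QU(\pm t_j)$ are integral. It is
also congruent to $I$ modulo $L'$, because $U(t_j)$ is. It therefore lies in
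$\Gamma(L)$, and so $F|\gamma U(t_j)=F|U(t_j)\gamma$. Consequently
$P(F|\gamma)=(PF)|\gamma=0$, and in particular $c(F|\gamma,u)=0$.
\end{proof}

\section{A classical proof of the product formula}\label{s:proof}

\begin{theorem}\label{t:product}
Assume that $f$ is multiplicative at $\infty$. Let $\gamma\in SL(2,\Z)$ and
$\alpha\in\Q^\times$. For each prime $p$ write $\alpha=p^{v_p}u_p$ with $u_p$ a
$p$-unit, and choose $\rho_p\in SL(2,\Z)$ such that
$$\rho_p\equiv D(u_p)\,\gamma\,D(u_p)^{-1}\pmod{N_p},\qquad
\rho_p\equiv I\pmod{N/N_p}.$$
Then
$$B(\gamma,\alpha)=A(\sgn\alpha)\prod_pB(\rho_p,p^{v_p}).$$
\end{theorem}

For $p\nmid N$ the factor is $A(p^{v_p})$, so almost all factors equal $1$.

We first absorb the conjugations into the notation. Write
$$G=SL(2,\Z/N\Z)=\prod_pG_p,\qquad G_p=SL(2,\Z/N_p\Z).$$
We regard $G_p$ as a subgroup of $G$, trivial if $p\nmid N$, and denote by $G^p$
the product of the other factors. The group $\Q^\times$ acts on $G$ by
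automorphisms, one factor at a time:
$$(\alpha\cdot g)_p=D(u_p)^{-1}g_p\,D(u_p),\qquad(\alpha=p^{v_p}u_p).$$
Note that $p$ acts trivially on $G_p$. Put
$$\Phi(g,\alpha)=B(\alpha\cdot g,\alpha),\qquad(g\in G,\ \alpha\in\Q^\times),$$
so that $\Phi(1,\alpha)=A(\alpha)$. With $g=\alpha^{-1}\cdot\gamma$, the theorem
reads
\begin{equation}\label{e:Phi}
\Phi(g,\alpha)=A(\sgn\alpha)\prod_p\Phi(g_p,p^{v_p}).
\end{equation}

\begin{lemma}\label{l:transfer}
Fix a prime $p$, an element $g\in G_p$, an integer $m$ and a constant $C\in\C$.
If the relation
$$\Phi(gh,p^mu)=C\,\Phi(h,u)$$
holds for $h=1$ and all $p$-units $u$ of sign $s$, then it holds for all
$h\in G^p$ and all $p$-units $u$.
\end{lemma}

\begin{proof}
Fix $h$ and $u$. Lift $u\cdot g$ to $\gamma_1\in SL(2,\Z)$, and consider
$$F=f|\gamma_1D(p^{-m})-Cf\in\M.$$
If $\beta\equiv u\pmod{pN_p}$, then $\beta$ is a $p$-unit and
$(p^m\beta)\cdot g=u\cdot g$. Hence
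$c(F,\beta)=\Phi(g,p^m\beta)-C\,\Phi(1,\beta)$, which vanishes if $s\beta>0$. So
Lemma~\ref{l:sieve} applies with $Q=pN_p$, and provides a power $Q'$ of $p$.

As $u\cdot h$ has trivial $p$-component, it lifts to a matrix
$\gamma_2\in\Gamma(p^{|m|}N_pQ')$. Then $\gamma_3=D(p^{-m})\gamma_2D(p^m)$ lies
in $\Gamma(N_p)$ and lifts $(p^mu)\cdot h$. Thus $\gamma_1\gamma_3$ lifts
$(p^mu)\cdot(gh)$. Since
$F|\gamma_2=f|\gamma_1\gamma_3D(p^{-m})-Cf|\gamma_2$, we obtain
\[
0=c(F|\gamma_2,u)=B(\gamma_1\gamma_3,p^mu)-C\,B(\gamma_2,u)
=\Phi(gh,p^mu)-C\,\Phi(h,u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
By \eqref{e:Hecke}, Lemma~\ref{l:transfer} applies with $g=1$ and $C=A(p^m)$.
So for every prime $p$ and integer $m$,
\begin{equation}\label{e:first}
\Phi(h,p^mu)=A(p^m)\,\Phi(h,u),\qquad(h\in G^p,\ u\text{ a $p$-unit}).
\end{equation}
It also follows from \eqref{e:Hecke} that $A(\beta)=A(|\beta|)A(s)$ for all
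$\beta$ of sign $s$. As $f\ne0$, Lemma~\ref{l:sign} shows that $A(s)\ne0$.

Now let $g\in G_p$ be arbitrary, and let $u$ be a $p$-unit of sign $s$. Since
$g\in G^q$ for every prime $q\ne p$, we may use \eqref{e:first} to remove the
primes occurring in $u$ one by one. This gives
$$\Phi(g,p^mu)=A(|u|)\,\Phi(g,sp^m)=C\,A(u),\qquad
C=\frac{\Phi(g,sp^m)}{A(s)}.$$
So Lemma~\ref{l:transfer} applies again. Its conclusion for $h=1$ and $u=1$ is
that $C=\Phi(g,p^m)$, and therefore
$$\Phi(gh,p^mu)=\Phi(g,p^m)\,\Phi(h,u),\qquad
(g\in G_p,\ h\in G^p,\ u\text{ a $p$-unit}).$$
Applying this in turn at each prime which divides $N$ or occurs in $\alpha$
proves \eqref{e:Phi}.
\end{proof}

\section{The formula in terms of cusp representatives}\label{s:explicit}

It remains to express the factors $B(\rho_p,p^{v_p})$ in the notation
\eqref{e:AB}. Let $S$ be a set of representatives for the
$\Gamma_0(N)$-classes of cusps.

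\begin{theorem}\label{t:cusps}
Let $f$ be a normalized Maass-Hecke newform of weight $k\in\Z$, type $\nu$,
level $N$ and character $\chi$, or more generally let $f$ be multiplicative at
$\infty$. Let $\fa\in S$ and $n\in\Z$ with $n+\mu_\fa\ne0$. Write
$$\alpha=\frac{n+\mu_\fa}{m_\fa}=\epsilon\prod_pp^{v_p},\qquad
\epsilon=\pm1,\qquad u_p=\alpha p^{-v_p}.$$
For each prime $q\mid N$ there is a unique pair consisting of a cusp
$\fb_q\in S$ and an integer $0\le j_q<m_{\fb_q}$ such that the matrices
$$\gamma_{\fb_q}U(j_q)=\begin{pmatrix}*&*\\c_q&d_q\end{pmatrix},\qquad
\gamma_{\fb_q}U(j_q)D(u_q)\gamma_\fa^{-1}
=\begin{pmatrix}*&*\\c_q'&d_q'\end{pmatrix}$$
satisfy
\begin{equation}\label{e:congruences}
c_q\equiv0\pmod{N/N_q},\qquad c_q'\equiv0\pmod{N_q}.
\end{equation}
Moreover,
\begin{multline}\label{e:cusps}
A(\fa,n)=A(\infty,\epsilon)\prod_{p\nmid N}A(\infty,p^{v_p})\\
\cdot\prod_{q\mid N}\Bigg(A\big(\fb_q,\,m_{\fb_q}q^{v_q}-\mu_{\fb_q}\big)\,
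\e(j_qq^{v_q})\,\chi_q(d_q')^{-1}\prod_{p\mid N,\ p\ne q}\chi_p(d_q)^{-1}\Bigg).
\end{multline}
In particular, $A(\fa,n)=0$ unless $m_{\fb_q}q^{v_q}-\mu_{\fb_q}\in\Z$ for every
$q\mid N$.
\end{theorem}

\begin{proof}
Take $\rho_q$ as in Theorem~\ref{t:product}, with $\gamma=\gamma_\fa$. For any
pair $(\fb_q,j_q)$, the bottom row of $\gamma_{\fb_q}U(j_q)\rho_q^{-1}$ is
congruent to $(c_q,d_q)$ modulo $N/N_q$ and to $(c_q'/u_q,d_q')$ modulo $N_q$.
So \eqref{e:congruences} says exactly that
$\gamma_{\fb_q}U(j_q)\in\Gamma_0(N)\rho_q$. By the definitions of $S$ and of the
width, the matrices $\gamma_\fb U(j)$ with $\fb\in S$ and $0\le j<m_\fb$
represent each coset in $\Gamma_0(N)\backslash SL(2,\Z)$ once. This gives
existence and uniqueness. When \eqref{e:congruences} holds, \eqref{e:UD} and the
automorphy of $f$ give
$$\e(j_qq^{v_q})\,B(\gamma_{\fb_q},q^{v_q})
=B(\rho_q,q^{v_q})\,\chi_q(d_q')\prod_{p\mid N,\ p\ne q}\chi_p(d_q).$$
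Substitute this in Theorem~\ref{t:product} and use \eqref{e:AB}.
\end{proof}

\begin{remark}
Theorem 15 of \cite{GHL} is the case where $f$ is a newform, $k\ge1$, and
$n=\epsilon M$ with $M\ge1$. The number $\epsilon M_i$ there is our $u_{q_i}$.
The integer $\delta_i$ there serves to clear the denominator of $u_{q_i}$, which
our convention on congruences makes unnecessary. The range $1\le j_i$ printed
there should read $0\le j_i$, as it does in \cite[Corollary 12]{GHL}.
\end{remark}

Finally, let $N=q^e$ be a prime power and let $\chi$ have conductor $q^{e_0}$.
As in \cite{GHL} we consider the cusps $\infty$, $0$ and $1/(cq^l)$, where
$1\le l<e$, $q\nmid c$ and $1\le c<q^{\min(l,e-l)}$. We take $\gamma_0=w$ and
$\gamma_{1/(cq^l)}=\left(\begin{smallmatrix}1&0\\cq^l&1\end{smallmatrix}\right)$.

\begin{theorem}\label{t:primepower}
Let $f$, of level $q^e$, be multiplicative at $\infty$. Let $\fa$ be one of the
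cusps above, let $n\in\Z$ with $n+\mu_\fa\ne0$, and write
$n+\mu_\fa=m_\fa uq^m$ with $u$ a $q$-unit. Then $u\in\Z$, and the following
hold.
\begin{itemize}
\item If $\fa=\infty$, then $m_\fa=1$, $\mu_\fa=0$ and
$A(\infty,n)=A(\infty,u)A(\infty,q^m)$.
\item If $\fa=0$, then $m_\fa=q^e$, $\mu_\fa=0$ and
$A(0,n)=A(\infty,u)A(0,q^{e+m})\chi(u)^{-1}$.
\item If $\fa=1/(cq^l)$, put $r=\max(l,e-l)$. Define $1\le c'<q^{e-r}$ and
$0\le j<q^{r-l}$ by
$$c'u\equiv c\pmod{q^{e-r}},\qquad
cc'j\equiv\frac{c'u-c}{q^{e-r}}\pmod{q^{r-l}},$$
and let $\fb=1/(c'q^l)$. Then $m_\fa=m_\fb=q^{r-l}$ and
$$A(\fa,n)=A(\infty,u)\,A(\fb,n')\,\e(jq^m)\,\chi(1+jc'q^l)^{-1},$$
with $n'$ as follows. If $e_0\le r$, then $\mu_\fa=\mu_\fb=0$, and
$n'=q^{r-l+m}$ is the largest power of $q$ dividing $n$. If $e_0>r$, then
$\mu_\fa\ne0$, $m=l-e_0$, $\mu_\fb=q^{r-e_0}$ and $n'=0$. If $e_0=e$, then $c'$
is independent of $c$ and $n$.
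\end{itemize}
\end{theorem}

\begin{proof}
The proof of \eqref{e:cusps} used only the congruences \eqref{e:congruences}.
Thus, whenever the bottom row of $\gamma_\fb U(j)D(u)\gamma_\fa^{-1}$ is
congruent to $(0,d)$ modulo $q^e$, we have
$$A(\fa,n)=A(\infty,u)\,A(\fb,n')\,\e(jq^m)\,\chi(d)^{-1},\qquad
n'=m_\fb q^m-\mu_\fb.$$
For $\fa=\infty$ and $\fa=0$ the widths and cusp parameters are immediate. Take
$\fb=\fa$ and $j=0$; the bottom rows are $(0,1)$ and $(0,u)$ respectively.

Let $\fa=1/(cq^l)$. The bottom row of $\gamma_\fa U(t)\gamma_\fa^{-1}$ is
$(-c^2q^{2l}t,\,1+cq^lt)$. Hence $m_\fa=q^{r-l}$ and $\e(\mu_\fa)=\psi(c)$,
where $\psi(x)=\chi(1+xq^r)$. Since $2r\ge e$, the function $\psi$ is an
additive character of $\Z/q^{e-r}\Z$, of order $q^{\max(e_0-r,0)}$. This order
is the exact denominator of $\mu_\fa$, and in particular $u\in\Z$. The same
description of the width and cusp parameter applies to $\fb$. The bottom row of
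$\gamma_\fb U(j)D(u)\gamma_\fa^{-1}$ is
$$\big(q^l(c'u-c-cc'jq^l),\ 1+jc'q^l\big),$$
and its first entry is divisible by $q^e$ by the choice of $c'$ and $j$. This
gives the formula for $A(\fa,n)$, and the assertions for $e_0\le r$.

If $e_0>r$, comparing powers of $q$ in $n+\mu_\fa=m_\fa uq^m$ gives
$m_\fa q^m=q^{r-e_0}$, that is, $m=l-e_0$. As $\psi(c')^u=\psi(c)$, the numbers
$u\mu_\fb$, $\mu_\fa$ and $uq^{r-e_0}$ differ by integers. Since $q\nmid u$, it
follows that $\mu_\fb=q^{r-e_0}$ and $n'=0$. If $e_0=e$, then $\psi$ is
injective, so the equation $\psi(c')=\e(q^{r-e})$ determines $c'$.
\end{proof}

\end{document}
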